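\documentclass[epj]{svjour}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Vanishing friction and stalling of a test particle in the strongly inhomogeneous HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Vanishing friction in the strongly inhomogeneous HMF model}
\institute{}

\abstract{We study a test particle in the cold cluster of the Hamiltonian Mean Field (HMF) model, starting from the exact $N$-body dynamics. The friction does not accumulate with time. For most initial energies, we prove that the particle keeps its energy, with probability close to one, during a time $\exp[c\min(T^{-1/3},N^{1/2})]$. This exceeds every power of $N$ when $T\ll(\ln N)^{-3}$. In the harmonic range $T\ll E\ll1$, a similar bound holds for every energy. We also determine the low temperature behaviour of the Lenard--Balescu diffusion and friction coefficients, including collective effects. It depends on the arithmetic nature of the orbital frequency. For badly approximable frequencies, $-\ln(ND)$ is of order $T^{-1/3}|\ln T|^{2/3}$. The exponent $1/3$ of the $N$-body bound is therefore the one predicted by kinetic theory.}

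\maketitle

\section{Introduction}
\label{sec_intro}

Stellar systems, plasmas and vortex gases approach equilibrium in two stages \cite{campa}. They first settle in a steady state of the Vlasov equation, and then evolve slowly because the number $N$ of particles is finite. In the second stage, a test particle diffuses in the fluctuating field and is slowed down by dynamical friction, normally on a time proportional to $N$. This picture is least secure when all orbits have nearly the same frequency. Satellites stall in the cores of galaxies \cite{read,kaur}, and one-dimensional harmonic systems relax anomalously slowly \cite{tep}. The cold cluster of the Hamiltonian Mean Field (HMF) model \cite{antoni} is a simple example of this situation.

Chavanis \cite{chav} examined this cluster by treating all orbits as harmonic and neglecting collective effects. Like Kandrup \cite{kandrup} for stellar systems, he found an oscillating force auto-correlation function and a friction coefficient growing linearly with time. In the units used below it is $t/2N$, which would stop the test particle after a time of order $\sqrt N$. He also asked whether dynamical anomalies could keep an inhomogeneous system away from the Boltzmann distribution. The inhomogeneous Lenard--Balescu equation was derived later \cite{heyvaerts,chav12}. Its coefficients were computed for the HMF model and compared with simulations \cite{bm,fb}, and analytical expressions for highly clustered states were given in \cite{bm}. It is also known that relaxation is delayed when only high order resonances are available \cite{roule}. Finally, Nakagawa and Kaneko \cite{nk} observed numerically that a rapidly rotating particle relaxes on a time that is exponential in its velocity. That effect relies on a wide separation of frequencies, which we shall not assume.

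Rigorous results on the particle dynamics concern much shorter times. Stable homogeneous states are known to persist for times $N^{1/8}$ \cite{cr}. The Lenard--Balescu term has been derived for a homogeneous bath on times $N^r$ with $r$ small \cite{dsr}. The kinetic time scale has been reached for a bath without self-interaction \cite{blb}. We know of no estimate on the test particle in the clustered phase that reaches times of order $N$.

We obtain three results, for a test particle of energy $E$ in a bath at temperature $T=1/\beta$. First, the energy is conserved for $t\ll\sqrt N/(E+T)$, which excludes the cumulative friction of \cite{chav}. Secondly, and this is our main result, for most $E$ it is conserved up to times
\begin{equation}
t\sim\exp\left[c\min\left(\beta^{1/3},N^{1/2}\right)\right].
\end{equation}
These two statements are proved for the exact Hamiltonian dynamics. Thirdly, we prove that the Lenard--Balescu coefficients behave as $N^{-1}\exp(-\beta^{1/3+o(1)})$ for almost every $E$. In this limit the order of the dominant resonance diverges. To our knowledge it has not been analysed before.

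Our tools have a long history. We use the averaging scheme of Neishtadt \cite{neishtadt} and Lochak's approximation by periodic motions \cite{lochak}. Bambusi \cite{bambusi} obtained normal forms independent of the number of oscillators and proved that breathers are exponentially stable under perturbations of small \emph{total} energy. Here the bath has an energy of order $NT$, which may be huge. We control it through the invariance of the Gibbs measure, an idea used in \cite{bourgain,cm}.

In Sec.~\ref{sec_stat} we define the ensemble and estimate the fluctuations of the bath. Section~\ref{sec_short} gives the bound valid at all amplitudes. We construct an adiabatic invariant in Sec.~\ref{sec_inv} and deduce the lifetime of the test orbit in Sec.~\ref{sec_life}. The diffusion and friction coefficients are studied in Sec.~\ref{sec_lb}.

\section{The test particle and the thermal bath}
\label{sec_stat}

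\subsection{The frame of the cluster}

We take $N=n+1\ge11$ particles with the Hamiltonian
\begin{equation}
H=\sum_{i=0}^n\frac{v_i^2}{2}+\frac1N\sum_{i<j}[1-\cos(\theta_i-\theta_j)].
\end{equation}
This corresponds to $k=2\pi/N$ in \cite{chav}. Particle $0$ is the test particle, and $\mu=n/N$. An overbar denotes the average over the bath, $j=1,\dots,n$. We define $Re^{i\varphi}=\overline{e^{i\theta}}$, $V=\overline v$ and
\begin{gather}
x_j=\theta_j-\varphi\in(-\pi,\pi],\qquad u_j=v_j-V,\nonumber\\
\psi=\theta_0-\varphi,\qquad u=v_0-V.
\end{gather}
The energy of the test particle in the frame of the cluster is
\begin{equation}
{\cal E}=\frac{u^2}{2}+R(1-\cos\psi).
\end{equation}
If ${\cal P}$ is the total momentum, we have exactly
\begin{gather}
H=\frac{{\cal P}^2}{2N}+\mu{\cal E}+H_b,\qquad H_b=\frac12\sum_ju_j^2+U,\label{split}\\
U=\frac{\mu n}{2}(1-R^2)+\mu(1-R).\nonumber
\end{gather}
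Let $\nu$ be the probability measure proportional to $e^{-\beta H_b}$. After ${\cal P}$ is eliminated, the Gibbs measure is proportional to
\begin{equation}
dG=d\nu\;e^{-\beta\mu{\cal E}}\,d\psi\,du,
\end{equation}
and it is invariant under the dynamics. We denote by $\mathbb P_E$ the probability obtained by conditioning $G$ on $E\le{\cal E}\le E+T$. It describes a test particle of energy $E$ in a thermal bath.

At $T=0$, the test particle is a pendulum with energy $h=u^2/2+1-\cos\psi$ and frequency
\begin{equation}
\begin{aligned}
\Omega&=\frac{\pi}{2{\bf K}(\kappa)},&\kappa^2&=h/2&&(h<2),\\
\Omega&=\frac{\pi}{\kappa{\bf K}(\kappa)},&\kappa^2&=2/h&&(h>2),
\end{aligned}
\label{freq}
\end{equation}
where ${\bf K}$ is the complete elliptic integral. The derivative $\Omega'(h)$ never vanishes, and $\Omega=1-h/8+O(h^2)$.

In Secs.~\ref{sec_stat}--\ref{sec_life}, $E$ belongs to a fixed compact set ${\cal I}\subset[0,\infty)$ that does not contain the separatrix energy $2$. From Sec.~\ref{sec_inv} on, we also require
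\begin{equation}
\Omega(h)\notin\{l/k:\ l=1,2,3,\ k\ge1\}\ \text{ on }{\cal I}\setminus\{0\}.
\label{low}
\end{equation}
This removes only isolated energies. For example, ${\cal I}=[0,1]$ is allowed. The positive constants $c$, $C$ depend only on ${\cal I}$ and may change from line to line. We write $X\asymp Y$ for $cY\le X\le CY$, and always take $\beta$ larger than a constant.

\subsection{The fluctuations of the bath}

We measure the excitation of the bath by
\begin{equation}
A=\max_j(x_j^2+u_j^2),\qquad a=\frac1n\sum_j(x_j^2+u_j^2).
\end{equation}
Since $n(1-R)/3\le U\le n(1-R)$ and $1-R=\overline{1-\cos x}$, we have
\begin{equation}
H_b\asymp na.\label{Hb}
\end{equation}
Restricting all angles to $|\theta_j|\le\sqrt T$ shows that $\int e^{-\beta U}d^n\theta\ge(2\sqrt T)^ne^{-n/2}$. Therefore, for any fixed $\eta_0>0$ and $\beta$ large,
\begin{equation}
\nu(R<1-\eta_0)\le(C\sqrt\beta)^ne^{-\beta n\eta_0/3}\le e^{-c\beta n}.
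\label{Rsmall}
\end{equation}

Now fix $S=\sum_{j\ge2}e^{i\theta_j}$ and put $\theta'=\theta_1-\arg S\in(-\pi,\pi]$. Then $n^2R^2=|S|^2+1+2|S|\cos\theta'$ and $|x_1|\le|\theta'|$. If $|S|\ge n/2$, the difference $U(\theta')-U(0)$ lies between $(1-\cos\theta')/3$ and $3(1-\cos\theta')$. The conditional average of $e^{c\beta x_1^2}$ is then bounded for $c$ small. If $|S|<n/2$, then $R<0.6$ and we use Eq.~(\ref{Rsmall}) with $|x_1|\le\pi$. The velocity $u_1$ is an independent Gaussian variable of variance at most $T$. Thus $\langle e^{c\beta(x_1^2+u_1^2)}\rangle_\nu\le C$. A union bound and Jensen's inequality give
\begin{gather}
\nu(A\ge y)\le Cne^{-c\beta y},\qquad\nu(a\ge y)\le Ce^{-c\beta y},\label{tails}\\
\langle\overline{x^2}\rangle_\nu\le CT,\qquad\langle\overline{x^4}\rangle_\nu\le CT^2.\label{moments}
\end{gather}

We choose $\eta_0<1/2$ so that ${\cal E}/R$ stays away from $2$ when $R\ge1-\eta_0$ and ${\cal E}$ is within $\eta_0$ of ${\cal I}$. In this range, the area of the $(\psi,u)$ plane per unit of ${\cal E}$ lies between $c$ and $C$. For arbitrary $R$, a shell of width $3T$ has area at most $C\sqrt T$. It follows that
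\begin{gather}
G(E\le{\cal E}\le E+T)\ge cTe^{-\beta\mu E},\label{window}\\
\mathbb P_E({\cal B})\le C\nu({\cal B})+Ce^{-c\beta},\label{marg}
\end{gather}
for any event ${\cal B}$ that involves the bath only.

\section{The energy exchange at arbitrary amplitude}
\label{sec_short}

The equations of motion give $\dot u=-R\sin\psi$ and $\dot\psi=u-W$, where $W=\dot\varphi-V$. They also give
\begin{equation}
\dot R=-\frac1n\sum_ju_j\sin x_j,\quad RW=-\frac1n\sum_ju_j(1-\cos x_j).
\end{equation}
Hence $\dot{\cal E}=\dot R(1-\cos\psi)-RW\sin\psi$ is linear in the $u_j$. For given positions it is a centred Gaussian variable, with standard deviation at most
\begin{equation}
\sqrt{T/n}\,\Big[(1-\cos\psi)\big(\overline{x^2}\big)^{1/2}+|\sin\psi|\big(\overline{x^4}\big)^{1/2}\Big].
\end{equation}
Consider the shell $\Sigma=\{E-T\le{\cal E}\le E+2T\}$. For $R\ge1-\eta_0$, both $1-\cos\psi$ and $\sin^2\psi$ are at most $C(E+T)$ on $\Sigma$. We use Eq.~(\ref{moments}) for these values of $R$, and Eq.~(\ref{Rsmall}) for the others. This gives
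\begin{equation}
\int_\Sigma|\dot{\cal E}|\,dG\le CTe^{-\beta\mu E}\,\frac{T(E+T)}{\sqrt N}.
\end{equation}
If the energy has changed by more than $\lambda T$ before time $t$, with $\lambda\le1$, then $\int_0^t|\dot{\cal E}|1_\Sigma\,dt'\ge\lambda T$. Markov's inequality, the invariance of $G$ and Eq.~(\ref{window}) lead to the following statement.

\medskip\noindent{\bf Result 1.} {\it For $E\in{\cal I}$, $0<\lambda\le1$ and $t>0$,}
\begin{equation}
\mathbb P_E\Big(\sup_{t'\le t}|{\cal E}(t')-{\cal E}(0)|>\lambda T\Big)\le\frac{C(E+T)\,t}{\lambda\sqrt N}.
\label{res1}
\end{equation}

Take $E\sim T$, as in \cite{chav}. A friction coefficient $t/2N$ would damp the motion at $t\sim\sqrt N$. According to Eq.~(\ref{res1}), the relative change of energy at that time tends to zero with $T$, uniformly in $N$. The reason is that the leading force in \cite{chav} couples the test particle to the centre of mass of the bath. This coordinate recoils, and it is not a reservoir.

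\section{The adiabatic invariant}
\label{sec_inv}

This section is deterministic. Let $K\ge K_0$, where $K_0$ is a large constant. We assume that there are coprime integers $p$, $q$ such that
\begin{equation}
q\ge K,\qquad\Big|\Omega(E)-\frac pq\Big|\le\rho\equiv\frac1{qK},\qquad\frac EN\le\rho.
\label{hyp}
\end{equation}
Since $p\ne q$, we have $1/2q\le|\Omega(E)-1|\le CE$. Consequently,
\begin{equation}
\rho\le CE/K,\qquad\rho\le K^{-2},\qquad n\ge cK.
\label{cons}
\end{equation}
We study the motion in the region
\begin{equation}
{\cal G}=\{|{\cal E}-E|\le\eta\rho,\ A\le\rho/8\}.
\end{equation}
The number $\eta\in(0,1]$ will be chosen later, and the constants of this section do not depend on it.

\subsection{The reduced Hamiltonian}

In ${\cal G}$ the bath has a well defined centre of mass. The angles measured from it are $\xi_j=x_j-\overline x$ and $\zeta=\psi-\overline x$. From now on $h=h(\zeta,u)$. Expanding to second order in the $\xi_j$, we find
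\begin{equation}
|{\cal E}-h|\le a.\label{Eh}
\end{equation}
Let $(J,\vartheta)$ be the action-angle variables of this pendulum, and let $J_*$ be the action at $h=E$. For a rotating orbit we may assume $u>0$ by reflection. A Hamiltonian $F$ generates the flow
\begin{gather}
\dot J=-\mu^{-1}\partial_\vartheta F,\qquad\dot\vartheta=\mu^{-1}\partial_JF,\nonumber\\
\dot\xi_j=(\Pi\partial_uF)_j,\qquad\dot u_j=-(\Pi\partial_\xi F)_j,
\end{gather}
on the subspace $\sum\xi_j=\sum u_j=0$. The gradients in the second line are taken with respect to the bath variables. The projection $\Pi$ subtracts the mean, so its norm is at most $2$ for the maximum norm. Dropping ${\cal P}$, we obtain $H=H_0+Q+P$ with
\begin{align}
H_0&=\mu h(J)+\frac12\sum_j(\xi_j^2+u_j^2),\nonumber\\
Q&=\frac1N\sum_{i<j}g(\xi_i-\xi_j)+\frac1N\sum_jg(\xi_j),\\
P&=\frac{\cos\zeta-1}{N}\sum_j(1-\cos\xi_j)+\frac{\sin\zeta}{N}\sum_j(\xi_j-\sin\xi_j),\nonumber
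\end{align}
where $g(x)=1-\cos x-x^2/2$. There is no term linear in the $\xi_j$. We write $P=P_2+P_3+P_4$, where $P_2$ and $P_3$ are quadratic and cubic in the $\xi_j$, and $P_4$ is the remainder.

\subsection{The canonical transformations}

We complexify the variables and put $z_j^\pm=\xi_j\pm iu_j$ and $\|z\|=\max_{j,\pm}|z_j^\pm|$. For given $\delta$ and $\sigma$, let
\begin{equation}
{\cal D}_s=\{|J-J_*|<s\delta,\ |{\rm Im}\,\vartheta|<s\sigma,\ \|z\|<s\sqrt\rho\}.
\end{equation}
We measure an analytic Hamiltonian by its vector field:
\begin{equation}
\|F\|_s=\sup_{{\cal D}_s}\max\Big(\frac{|\dot J|}{\delta},\frac{|\dot\vartheta|}{\sigma},\frac{\|\dot z\|}{\sqrt\rho}\Big).
\end{equation}
Displacements are measured with the same weights. The use of the maximum norm makes all estimates independent of $N$.

Let $\Phi^t$ be the flow of $\chi$, and let $\{F,\chi\}$ be the derivative of $F$ along it. Suppose that $\|\chi\|_s\le d/2$. For $|t|\le1$, the flow moves points by at most $\|\chi\|_s$ and sends ${\cal D}_{s-2d}$ into ${\cal D}_{s-d}$. On ${\cal D}_{s-d}$, Cauchy's inequality bounds the derivative of the vector field of $F$ by $\|F\|_s/d$. It follows that $\|\{F,\chi\}\|_{s-d}\le2\|F\|_s\|\chi\|_s/d$, and that $(D\Phi^t)^{-1}$ has norm at most $e^{1/2}$. Therefore
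\begin{equation}
\|\{F,\chi\}\circ\Phi^t\|_{s-2d}\le\frac4d\|F\|_s\|\chi\|_s.
\label{cauchy}
\end{equation}
Moreover, if $\{\chi,L\}=F-\tilde F$, Taylor's formula gives, for any $Z$,
\begin{multline}
(L+Z+F)\circ\Phi^1=L+Z+\tilde F\\
+\int_0^1\{Z+tF+(1-t)\tilde F,\chi\}\circ\Phi^t\,dt.
\label{lie}
\end{multline}

\subsection{The low order terms}

We first use a wide domain, $\delta=c_0E$. For $c_0$ and $\sigma$ small enough, $\cos\zeta$ and $\sin\zeta$ are analytic on ${\cal D}_{10}$, and there
\begin{gather}
|1-\cos\zeta|\le CE,\qquad|\sin\zeta|\le C\sqrt E,\label{ana}\\
|k\Omega(J)+l|\ge cE\quad(|l|\le3,\ (k,l)\ne(0,0)).\label{div}
\end{gather}
Away from $E=0$, this follows from compactness and Eq.~(\ref{low}). Near $E=0$, we use $\Omega=1-h/8+\dots$ and the fact that $\zeta$ is an analytic function of $\sqrt Je^{\pm i\vartheta}$ vanishing at the origin. The latter is the convergence of the Birkhoff normal form for one degree of freedom.

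On ${\cal D}_{10}$ we have $|P_2|+|P_3|\le CE\rho$ and $|P_4|\le CE\rho^2$. Their derivatives with respect to $\xi_j$ are at most $CE\sqrt\rho/N$ and $CE\rho^{3/2}/N$ respectively. Also $|\partial_{\xi_j}Q|\le C\rho^{3/2}$. With $E/N\le\rho$, we get
\begin{equation}
\|P_2\|_8+\|P_3\|_8+\|Q\|_8\le C\rho,\qquad\|P_4\|_8\le C\rho^2.
\end{equation}

The function $P_2+P_3$ is a sum of terms
\begin{equation}
f(J)\,e^{ik\vartheta}\,\frac1N\sum_j(z_j^+)^r(z_j^-)^{r'},\qquad r+r'\in\{2,3\}.
\end{equation}
Let $\tilde P$ be the term with $k=0$ and $r=r'=1$. It does not depend on $\vartheta$, and $\|\tilde P\|_8\le C\rho$. We divide each of the other terms by $i[k\Omega(J)+r'-r]$ and call the sum $\chi_*$. Then $\{\chi_*,H_0\}=P_2+P_3-\tilde P$. By Eqs.~(\ref{ana})--(\ref{div}), the coefficients of the quadratic and cubic monomials in $\chi_*$ are functions of $(J,\vartheta)$ bounded on ${\cal D}_9$ by $C$ and $CE^{-1/2}$. Hence
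\begin{equation}
\|\chi_*\|_8\le C\rho/E\le C/K.
\end{equation}
Let $\Phi_*$ be the time one flow of $\chi_*$. Equations (\ref{cauchy})--(\ref{lie}), with $L=H_0$, $Z=Q+P_4$ and $d=2$, give
\begin{equation}
H\circ\Phi_*=H_0+\tilde P+Q+F_*,\qquad\|F_*\|_4\le C\rho^2/E.
\label{step1}
\end{equation}
At real points, $|\partial_\vartheta\chi_*|\le C\,\overline{|z^+|^2}$. In ${\cal G}$ we have $\overline{|z^+|^2}\le a$, and the flow moves each $z_j^+$ by at most $C\sqrt\rho/K$. Thus $\Phi_*^{-1}$ changes the action of a point of ${\cal G}$ by at most
\begin{equation}
C(a+\rho/K^2).\label{shift}
\end{equation}

\subsection{The periodic averaging}

We now pass to a narrow domain, $\delta=C_0\rho$. By Eqs.~(\ref{Eh}) and (\ref{shift}), we can fix $C_0$ so that $\Phi_*^{-1}({\cal G})\subset{\cal D}_2$. For $K_0$ large, each narrow domain lies inside the corresponding wide one. Let
\begin{equation}
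L=\mu\frac pqJ+\frac12\sum_j(\xi_j^2+u_j^2),\qquad F_0=H\circ\Phi_*-L.
\end{equation}
The change of $\delta$ multiplies the $J$ component of the norm by $O(E/\rho)$. Among the terms of Eq.~(\ref{step1}), only $F_*$ has such a component. Since $|\Omega(J)-p/q|\le C\rho$ on the narrow domain, we obtain
\begin{equation}
\|F_0\|_4\le\varepsilon\equiv C\rho.
\end{equation}

The flow $\phi^t$ of $L$ is $\vartheta\to\vartheta+pt/q$, $z^\pm\to e^{\mp it}z^\pm$. It has period $2\pi q$ and preserves the domains and the norms. For a given $F$, let $\tilde F$ be the average of $F\circ\phi^t$ over a period, and let
\begin{equation}
\chi=\frac1{2\pi q}\int_0^{2\pi q}t\,(F-\tilde F)\circ\phi^t\,dt.
\end{equation}
Then $\{\chi,L\}=F-\tilde F$, $\|\tilde F\|\le\|F\|$ and $\|\chi\|\le2\pi q\|F\|$.

We iterate Eq.~(\ref{lie}) $M$ times, with
\begin{equation}
M=\Big\lfloor\frac1{96\pi q\varepsilon}\Big\rfloor\ge cK,\qquad d=\frac1{2M}.
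\end{equation}
After $i$ steps the Hamiltonian is $L+Z_i+F_i$ on ${\cal D}_{4-i/M}$, with $Z_0=0$ and $Z_{i+1}=Z_i+\tilde F_i$. Suppose that $\|F_j\|\le2^{-j}\varepsilon$ for $j\le i$. Then $\|Z_i\|\le2\varepsilon$ and $\|\chi_i\|\le d/2$, and Eq.~(\ref{cauchy}) gives
\begin{equation}
\|F_{i+1}\|\le\frac4d\,3\varepsilon\,2\pi q\,\|F_i\|\le\frac12\|F_i\|.
\end{equation}
This closes the induction. We end on ${\cal D}_3$ with $\|F_M\|_3\le2^{-M}\varepsilon$ and $\|Z_M\|_3\le2\varepsilon$, and $Z_M$ is invariant under $\phi^t$.

All these maps are real, and their total displacement is at most $4\pi q\varepsilon\le C/K$. Their inverses can therefore be applied in succession to $\Phi_*^{-1}({\cal G})$ without leaving ${\cal D}_3$. The resulting action $\hat J$ is a function on ${\cal G}$ that satisfies
\begin{equation}
|\hat J-J|\le C(a+\rho/K).\label{Jhat}
\end{equation}

\subsection{The drift of the action}

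The map $\phi^{2\pi}$ leaves $z$ unchanged and shifts $\vartheta$ by $2\pi p/q$. Since $p$ and $q$ are coprime, $Z_M$ has period $2\pi/q$ in $\vartheta$. The function $\partial_\vartheta Z_M$ thus contains only harmonics that are non-zero multiples of $q$. It is bounded by $2\varepsilon\delta$ for $|{\rm Im}\,\vartheta|<3\sigma$, and hence by $C\varepsilon\delta e^{-3\sigma q}$ for real $\vartheta$. Adding the contribution of $F_M$, we find
\begin{equation}
\Big|\frac{d\hat J}{dt}\Big|\le C\rho^2e^{-c_1K}\qquad\text{in }{\cal G}.
\label{drift}
\end{equation}

Consider a trajectory that stays in ${\cal G}$ up to time $t$. The conservation of $H$ and Eqs.~(\ref{split}) and (\ref{Hb}) give $a(t)\le C[a(0)+\rho/n]$. Combining this with Eqs.~(\ref{cons}), (\ref{Eh}), (\ref{Jhat}) and (\ref{drift}), we obtain
\begin{equation}
|{\cal E}(t)-{\cal E}(0)|\le C_1\Big[a(0)+\frac\rho K\Big]\qquad(t\le e^{c_1K}).
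\label{det}
\end{equation}

\section{The lifetime of the test orbit}
\label{sec_life}

\subsection{General estimate}

It remains to show that no field particle becomes hot. We add to Eq.~(\ref{hyp}) the condition $\beta\rho\ge K$. The field particles obey $\dot x_j=u_j-W$ and
\begin{equation}
\dot u_j=-\mu R\sin x_j-\frac1N[\sin(x_j-\psi)+R\sin\psi].
\end{equation}
In ${\cal G}$ both derivatives are at most $C\sqrt A$, so $|\dot A|\le CA$. If a trajectory in ${\cal G}$ reaches $A=\rho/8$ at time $t$, then $A\ge c_2\rho$ at the integer time $\lfloor t\rfloor$, with $c_2\le1/8$. By Eq.~(\ref{tails}),
\begin{equation}
\nu(A\ge c_2\rho)\le Cne^{-c_3\beta\rho},
\end{equation}
where we may take $c_3\le1$. These constants do not depend on $\eta$. We now choose $\eta=c_3/2$ and set $t_1=e^{c_4K}$, with $c_4=\min(c_1,c_3/16)$.

Suppose first that $n\le e^{c_3\beta\rho/4}$. By Eqs.~(\ref{tails}) and (\ref{marg}), the initial state satisfies
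\begin{equation}
A(0)<\rho/8,\qquad a(0)\le\eta\rho/(4C_1),
\end{equation}
except with probability $Ce^{-cK}$. For $K_0$ large, we also have $T\le\rho/K\le\eta\rho/4$ and $C_1/K\le\eta/4$. Equation (\ref{det}) then gives $|{\cal E}-E|\le3\eta\rho/4$ as long as the trajectory stays in ${\cal G}$ and $t\le t_1$. It can therefore leave ${\cal G}$ before $t_1$ only by reaching $A=\rho/8$. In that case it belongs to ${\cal G}\cap\{A\ge c_2\rho\}$ at some integer time not larger than $t_1$. Integrating over ${\cal E}\ge E-\eta\rho$, we find
\begin{equation}
G({\cal G}\cap\{A\ge c_2\rho\})\le Cne^{-c_3\beta\rho}\,Te^{-\beta\mu E}e^{\eta\beta\rho}.
\end{equation}
By the invariance of $G$ and Eq.~(\ref{window}), the probability of such an exit is at most
\begin{equation}
C(t_1+1)\,n\,e^{-c_3\beta\rho/2}\le Ct_1e^{-c_3K/4}.
\end{equation}
If there is no exit, Eq.~(\ref{det}) holds up to $t_1$.

Suppose next that $n>e^{c_3\beta\rho/4}$. Then Eq.~(\ref{res1}) with $\lambda=1$ shows that the energy changes by more than $T\le\rho$ with probability at most $Ct_1e^{-c_3K/8}$. The two cases together prove our main result.

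\medskip\noindent{\bf Result 2.} {\it Let ${\cal I}$ satisfy Eq.~(\ref{low}). There are constants $K_0$, $c$, $C$, depending only on ${\cal I}$, with the following property. Let $E\in{\cal I}$, $K\ge K_0$, and let $p$, $q$ be coprime integers such that}
\begin{gather}
q\ge K,\qquad\Big|\Omega(E)-\frac pq\Big|\le\frac1{qK},\nonumber\\
\beta\ge qK^2,\qquad N\ge qKE.
\label{hyp2}
\end{gather}
{\it Then}
\begin{equation}
\mathbb P_E\Big(\sup_{t\le e^{cK}}|{\cal E}(t)-{\cal E}(0)|>\frac1{qK}\Big)\le Ce^{-cK}.
\label{res2}
\end{equation}

The permitted change of energy is at most a fraction $C/K$ of $E$. The rate of energy loss, averaged over the time $e^{cK}$, is exponentially small in $K$. There is no upper limit on $N$. The second case above shows, however, that Result 2 adds to Result 1 only when $\ln N$ is smaller than a multiple of $K$.

\subsection{The case of a generic energy}

Let $0<\gamma<1$ and let $q_0$ be an integer. Dirichlet's theorem provides a reduced fraction with $q\le q_0$ and $|\Omega(E)-p/q|\le1/(qq_0)$. The frequencies for which $q<\gamma q_0$ have measure at most
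\begin{equation}
\sum_{q<\gamma q_0}Cq\,\frac{2}{qq_0}\le C\gamma.
\end{equation}
The same bound holds for the corresponding energies, because $\Omega'\ne0$. For all other energies, Eq.~(\ref{hyp2}) holds with $K=\gamma q_0$, provided that $\gamma^2q_0^3\le\beta$ and $C\gamma q_0^2\le N$. Thus, \emph{outside a set of energies of measure $C\gamma$, Eq.~(\ref{res2}) holds with}
\begin{equation}
K\asymp\min\big[(\gamma\beta)^{1/3},(\gamma N)^{1/2}\big],
\label{generic}
\end{equation}
as soon as this quantity is large enough. The exceptional set depends on $\beta$, $N$ and $\gamma$. It never contains an energy for which $|\Omega(E)-p/q|\ge\gamma/q^2$ for all fractions.

For fixed $\gamma$ and $T\ll(\ln N)^{-3}$, the lifetime is longer than every power of $N$. For $T\le N^{-3/2}$, it is at least $e^{c\sqrt N}$.

\subsection{The harmonic case}

For small $E$, let $q$ be the integer nearest to $1/(1-\Omega(E))$, and let $p=q-1$. Then $q\asymp1/E$ and $|\Omega(E)-p/q|\le q^{-2}$. Therefore, \emph{for every small $E$, Eq.~(\ref{res2}) holds with}
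\begin{equation}
K\asymp\min\big[(E/T)^{1/2},\,1/E,\,N\big],
\end{equation}
again when this quantity is large enough. In particular, every test particle with $T(\ln N)^2\ll E\ll1/\ln N$ stalls for longer than any power of $N$. Its motion is almost harmonic, but the small anharmonic shift of its frequency is enough to decouple it from the bath.

\section{The diffusion and friction coefficients}
\label{sec_lb}

\subsection{The Lenard--Balescu expression}

We now take $N\to\infty$ first and compare Result 2 with kinetic theory. Let $m$ be the equilibrium magnetization, so that $m\to1$ as $T\to0$, and let $b=\beta m$. The mean field orbit of energy $mh$ has frequency $\sqrt m\,\Omega(h)$. We use $\sqrt m$ as the unit of frequency.

Let $\hat\alpha_l(h)$, with $\alpha=c,s$, be the Fourier coefficients of $\cos\theta$ and $\sin\theta$ along an orbit. The bare spectral densities and the dielectric functions are
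\begin{align}
B_\alpha(w)&=\sum_{l\ne0}\big\langle|\hat\alpha_l|^2\,\delta(w-l\Omega)\big\rangle,\\
\epsilon_\alpha(w)&=1-2\beta\int_0^\infty\frac{B_\alpha(w')\,w'^2\,dw'}{w'^2-(w+i0)^2},
\label{eps}
\end{align}
where the average has the weight $e^{-bh}$. According to the Lenard--Balescu theory \cite{heyvaerts,chav12,bm}, the distribution of the action of a test particle in a thermal bath obeys
\begin{equation}
\frac{\partial f}{\partial t}=\frac{\partial}{\partial J}\Big[D\Big(\frac{\partial f}{\partial J}+\beta\sqrt m\,\Omega f\Big)\Big].
\end{equation}
On the orbit $h=E$, the diffusion coefficient is
\begin{equation}
D=\frac{\pi}{N\sqrt m}\sum_{k\ne0}\sum_{\alpha}k^2|\hat\alpha_k(E)|^2\frac{B_\alpha(k\Omega(E))}{|\epsilon_\alpha(k\Omega(E))|^2}.
\label{D}
\end{equation}
The friction $\beta\sqrt m\,\Omega D$ is given by the Einstein relation. We take Eq.~(\ref{D}) as our starting point and determine its behaviour as $T\to0$.

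We fix $E\ne0,2$ and assume that, for all integers $k\ge1$ and $l$,
\begin{equation}
|k\Omega(E)-l|\ge\gamma k^{-\tau},\qquad1\le\tau\le11/10.
\label{dio}
\end{equation}
In this section the constants depend on $E$, $\gamma$ and $\tau$.

\subsection{The spectral densities}

Let $w=l\Omega>0$ and $\kappa'=\sqrt{1-\kappa^2}$. For a librating orbit, the Fourier series of the Jacobi functions \cite{ww} give
\begin{equation}
|\hat c_l|=\frac{2\Omega w}{\sinh(wy)},\qquad|\hat s_l|=\frac{2\Omega w}{\cosh(wy)},
\label{four}
\end{equation}
with $y={\bf K}(\kappa')$. The first formula holds for even $l$, the second for odd $l$, and the other coefficients vanish. For a rotating orbit, all $l$ occur, the factor $2$ is absent, and $y=\kappa{\bf K}(\kappa')$. The librating orbits therefore contribute to $B_\alpha(w)$ the sum
\begin{equation}
\frac{8\pi w}{\cal Z}\sum_{l>w}\Big[\Omega^2\,|h'(\Omega)|\,e^{-bh}\,Y_\alpha(wy)\Big]_{\Omega=w/l}.
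\label{B}
\end{equation}
Here $l$ has the appropriate parity, $Y_c=\sinh^{-2}$, $Y_s=\cosh^{-2}$, ${\cal Z}=\int e^{-bh}d\psi\,du\asymp T$, and $h(\Omega)$ is the inverse of Eq.~(\ref{freq}). The rotating orbits give the same expression with $4\pi$ in place of $8\pi$, summed over all $l\ge1$.

The standard expansions of ${\bf K}$ at $\kappa=0$ and $\kappa=1$ show that, on the librating branch,
\begin{gather}
h\asymp1-\Omega\asymp e^{-2y},\qquad y\ge\pi/2,\qquad|dy/dh|\le C/h,\nonumber\\
|h'|+|h''|\le Ce^{-1/\Omega},
\end{gather}
and that $|h'|\ge c$ for $\Omega\ge1/2$. Take $w\ge\Omega(E)/2$. A term of Eq.~(\ref{B}) and its derivative with respect to $w$ are then bounded by
\begin{equation}
Cb^2w\,e^{-l/w}e^{-bh}e^{-2(w-1)y}.
\end{equation}
For $w<1$ the last factor is bounded, because $h\ge c(1-w)$. Each term tends to zero as $w\to l$, so the sum is continuous.

On the rotating branch we have $h\ge2$, $\Omega^2\le Ch$, $y\ge ch^{-1/2}$, $y+|dy/dh|\le C$ and $|h'|+|h''|\le Che^{-1/\Omega}$. The corresponding bound is $Cb^2w\,e^{-l/w}h^Ce^{-bh-cw/\sqrt h}$.

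Summing over $l$, we find that $B_\alpha$ is Lipschitz, with
\begin{gather}
|B_\alpha|+|B_\alpha'|\le Cb^2w^2e^{-{\cal A}(w)}+Ce^{-b-cw^{2/3}},\label{Bbound}\\
{\cal A}(w)=\inf_{l>w}\big[bh_l+2(w-1)_+\,y_l\big].\nonumber
\end{gather}
Here $h_l$ and $y_l$ refer to the librating orbit of frequency $w/l$.

\subsection{The dielectric functions}

We show that, uniformly over $w=k\Omega(E)$ with $k\ge1$,
\begin{equation}
\epsilon_c(w)=1+o(1),\qquad\epsilon_s(w)=\frac{w^2}{w^2-1}+o(1).
\label{epslim}
\end{equation}
We use the sum rules
\begin{align}
\int_{-\infty}^\infty w^2B_c\,dw&=\langle u^2\sin^2\psi\rangle=O(T^2),\nonumber\\
\int_{-\infty}^\infty w^2B_s\,dw&=\langle u^2\cos^2\psi\rangle=T+O(T^2).
\end{align}
By Eq.~(\ref{four}), all but $O(T^2)$ of the second integral comes from the harmonics $l=\pm1$ of librating orbits. We call this contribution the main line.

Let $w\ge\beta^{0.3}$. Since ${\cal A}(w')\ge\pi(w'-1)$, Eq.~(\ref{Bbound}) shows that the interval $|w'-w|\le w/2$ contributes $o(1)$ to Eq.~(\ref{eps}), principal value and residue included. By the sum rules, the other values of $w'$ contribute $O(w^{-2})$. This proves Eq.~(\ref{epslim}) in this range.

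Let $w<\beta^{0.3}$. By Eq.~(\ref{dio}), the distance $\Delta$ from $w$ to the integers is at least $c\beta^{-0.33}$. For $|w'-w|\le\Delta/2$, we have $h_l\ge c\Delta/(1+w)$, so that ${\cal A}(w')\ge c\beta^{0.37}$. This interval again contributes $o(1)$. Outside it, $|w'^2-w^2|\ge c\Delta$, so everything except the main line contributes $O(T/\Delta)=o(1)$.

Finally, $|w-1|\ge c$, because only finitely many $k$ give $w<2$. On the main line, orbits with $h$ below a small constant lie outside the interval and satisfy $(\Omega^2-w^2)^{-1}=(1-w^2)^{-1}+O(h)$. The other orbits have weight $O(e^{-cb})$. The main line thus contributes $-(1-w^2)^{-1}+o(1)$ to $\epsilon_s$. This completes the proof of Eq.~(\ref{epslim}).

In particular, $|\epsilon_\alpha(k\Omega(E))|\asymp1$. Collective effects change $D$ only by a bounded factor.

\subsection{The low temperature limit}

We first bound $D$ from above. Let $\Lambda=\beta^{1/(2+\tau)}(\ln\beta)^{2/3}$, $w=k\Omega(E)$ and $l>w$. Equation (\ref{dio}) gives $h_l\ge ck^{-1-\tau}$. If $bh_l\le\Lambda$, it follows that
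\begin{equation}
y_l\ge c\ln\beta,\qquad k\ge c\beta^{1/(2+\tau)}(\ln\beta)^{-1/3},
\end{equation}
and so $(w-1)y_l\ge c\Lambda$. In all cases, therefore, ${\cal A}(w)\ge c\Lambda$. The coefficients $\hat\alpha_k(E)$ decay exponentially with $k$. Equations (\ref{D}), (\ref{Bbound}) and (\ref{epslim}) then give $ND\le e^{-c\Lambda}$.

For the lower bound, we use the continued fraction of $\Omega(E)$. By Eq.~(\ref{dio}), successive denominators satisfy $k_{j+1}\le k_j^\tau/\gamma$. Every second convergent lies above $\Omega(E)$. For any large $X$, there is thus a fraction $l/k$ with
\begin{equation}
X\le k\le CX^{\tau^2},\qquad0<l-k\Omega(E)<1/k.
\end{equation}
All terms of Eqs.~(\ref{D}) and (\ref{B}) are non-negative. We keep only the cosine coupling between the harmonic $2k$ of the test orbit and the harmonic $2l$ of the bath. The resonant field particles have $ck^{-1-\tau}\le h\le Ck^{-2}$, and hence $y\le C\ln k$. Since $|\hat c_{2k}(E)|\ge e^{-Ck}$, we get
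\begin{equation}
ND\ge\exp\big(-C\beta k^{-2}-Ck\ln k\big).
\label{lower}
\end{equation}
The choice $X=(\beta/\ln\beta)^{1/(2+\tau^2)}$ gives the last result.

\medskip\noindent{\bf Result 3.} {\it If $\Omega(E)$ satisfies Eq.~(\ref{dio}), the coefficient (\ref{D}) obeys, for $\beta$ large,}
\begin{equation}
c\,\beta^{\frac1{2+\tau}}\le\frac{-\ln(ND)}{(\ln\beta)^{2/3}}\le C\beta^{\frac{\tau^2}{2+\tau^2}}.
\end{equation}
{\it The same bounds hold for the friction. For a badly approximable frequency ($\tau=1$),}
\begin{equation}
-\ln(ND)\asymp\beta^{1/3}(\ln\beta)^{2/3}.
\label{law}
\end{equation}

Almost every $E$ satisfies Eq.~(\ref{dio}) for each $\tau>1$, so that $-\ln(ND)=\beta^{1/3+o(1)}$ almost everywhere. The origin of the exponent can be read from Eq.~(\ref{lower}). A resonance of order $k$ requires a field particle of energy $k^{-2}$. Such particles are rare when $k$ is small and weakly coupled when $k$ is large. The best compromise is $k\asymp(\beta/\ln\beta)^{1/3}$.

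Some arithmetic condition is necessary. Fix a fraction $l/k<1$ and tune the test orbit to $\Omega(E)=(l/k)(1-T)$. The term retained above then has $h\asymp T$, which gives $B_c(2k\Omega(E))\ge cT^{2l}$. Equation (\ref{Bbound}) and the sum rules give $|\epsilon_c|\le C\beta^3$. Hence $ND\ge T^C$, and the friction at these energies is no smaller than a power of $T$.

\section{Conclusion}
\label{sec_conc}

In the cold cluster of the HMF model, the exact dynamics does not produce the growing friction of the harmonic theory. A thermal test particle keeps its energy far beyond the time $\sqrt N$ at which that theory would stop it. A more energetic one stalls, for most energies, during a time $\exp[c\min(\beta^{1/3},N^{1/2})]$. This estimate includes collective effects and correlations of all orders. For $T\ll(\ln N)^{-3}$ it extends beyond every power of $N$, and thus beyond the time scale of any finite order of the expansion in $1/N$. It gives a quantitative answer to the question raised in \cite{chav}: a dynamical obstruction does keep the test particle away from the Boltzmann distribution, at least over these times.

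The Lenard--Balescu coefficients show the same suppression. When $N\ge\beta^{2/3}$ grows at most as a power of $\beta$ and the frequency is badly approximable, the logarithm of the kinetic time $1/D$ exceeds that of our $N$-body bound only by a factor of order $(\ln\beta)^{2/3}$.

Several points remain open. We have not derived the Lenard--Balescu equation, and we have proved no upper bound on the lifetime in the $N$-body system. The optimality of the exponent $1/3$ therefore rests on kinetic theory. For $N$ larger than $\exp(C\beta^{1/3})$, our rigorous bound at a generic energy reduces to a time of order $\sqrt N$, whereas Eq.~(\ref{law}) suggests a time proportional to $N$ with a stretched exponential prefactor. The passage of the test particle through a low order resonance also remains to be described.

\end{document}
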